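\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Gaussian correlation of plurisubharmonic functions\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Gaussian correlation inequality of Barthe and Cordero-Erausquin for plurisubharmonic functions. The inequality is the maximum principle for a subharmonic function of the complex correlation coefficient, and checking subharmonicity comes down to computing the Laplacian of an exponential.
\end{abstract}

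\section{Introduction}

Hu \cite{Hu} proved that two square-integrable convex functions on $\R^n$, one of them even, are nonnegatively correlated under a centered Gaussian measure. Starting from a moment inequality of Arias de Reyna \cite{Arias}, Barthe and Cordero-Erausquin \cite{BC} found the counterpart of this result in $\C^n$. The purpose of this note is to give a simpler proof of their theorem.

A function $f$ on $\C^n$ is called \emph{circular-symmetric} if $f(e^{i\theta}z)=f(z)$ for all $\theta\in\R$ and $z\in\C^n$. An upper semi-continuous function $f:\C^n\to[-\infty,\infty)$ is \emph{plurisubharmonic} (psh) if its restriction to each complex line is subharmonic. For real $f$ of class $C^2$, this means that the complex Hessian
\[
D^2_\C f=\big(\partial^2_{z_j\overline{z_k}}f\big)_{j,k\le n}
\]
is everywhere a nonnegative Hermitian matrix. We use two other textbook facts, for which see \cite{Hormander}. The convolution of a locally integrable psh function with a nonnegative test function is smooth and psh. A continuous real function on an open subset of $\C$ is subharmonic if and only if its distributional Laplacian is nonnegative.

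We write $z\cdot w=\sum_j z_jw_j$, and $\ell$ for the Lebesgue measure on $\C^n$. The standard complex Gaussian measure is
\[
d\gamma(z)=\pi^{-n}e^{-|z|^2}\,d\ell(z),
\]
and $\|\cdot\|$ is the norm of $L^2(\gamma)$.

\begin{thm}[Barthe and Cordero-Erausquin]\label{thm:main}
If $f,g\in L^2(\gamma)$ are psh and $f$ is circular-symmetric, then
\[
\int fg\,d\gamma\ge\int f\,d\gamma\,\int g\,d\gamma .
\]
\end{thm}

In \cite{BC} the theorem is stated for locally square-integrable functions that are bounded in modulus by some $e^{c|z|^{2-\epsilon}}$ outside a ball, and an extension by approximation is indicated. These functions all belong to $L^2(\gamma)$. As shown there, the theorem yields the product inequality for moments of complex Gaussian vectors, and Lieb's inequality for permanents. For the product inequality, Wang \cite{Wang} has recently given another proof, based on submartingales.

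We will deduce Theorem~\ref{thm:main} from a statement that involves no symmetry. Let $Z,W$ be independent random vectors with law $\gamma$, and let $\D\subset\C$ be the open unit disc. For $\rho\in\overline\D$ and $f,g\in L^2(\gamma)$, real or complex valued, set
\[
Z_\rho:=\rho Z+\sqrt{1-|\rho|^2}\,W,\qquad \Phi_{f,g}(\rho):=\E\,f(Z)\,g(Z_\rho).
\]

\begin{thm}[Subharmonicity in the correlation]\label{thm:sub}
If $f,g\in L^2(\gamma)$ are psh, then $\Phi_{f,g}$ is continuous on $\overline\D$ and subharmonic in $\D$.
\end{thm}

The two sides of Theorem~\ref{thm:main} are the values of $\Phi_{f,g}$ on the unit circle and at its center.

The proof in \cite{BC} shows that $\alpha(t)=\int (P_t^{\rm ou}f)\,g\,d\gamma$ is convex, where $P_t^{\rm ou}$ is the Ornstein-Uhlenbeck semi-group. To do so it brings in a second, non-Markovian semi-group, generated by the Gaussian $\overline\partial$-Laplacian $L$. The shortest earlier proof that we know is due to Huang \cite{Huang}. It keeps this strategy and computes $\alpha''$ by a second-order integration by parts. This relies on the commutation of $L$ with $\partial_{z_j}$, and on the agreement of $L$, $\overline L$ and the Ornstein-Uhlenbeck generator on circular-symmetric functions. Both proofs also use that the flow preserves plurisubharmonicity and symmetry, and that it converges at infinity. The argument below needs no semi-group, no generator, no commutation relation and no Gaussian integration by parts. The symmetry of $f$ serves only to read off the boundary values.

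As in \cite{BC,Huang}, the sign comes from the trace of a product of two complex Hessians. Differentiating a Gaussian expectation with respect to the correlation is classical. Lemma~\ref{lem:laplacian} below is a second-order case of Price's theorem \cite{Price}, whose complex form is in \cite{Bos}, and checking such identities on exponentials is a familiar device, see \cite{HPS,BGH}. Mehler's formula with a complex parameter appears for instance in \cite{CL}. Our contribution is to let the correlation range over the disc, where the maximum principle applies.

The next section computes the Laplacian of $\Phi_{f,g}$ and records a routine approximation. The last section proves the two theorems.

\section{Complex correlations}

The characters of $\C^n\simeq\R^{2n}$ are the functions
\[
e_\xi(z):=\exp\big(i\,\xi\cdot z+i\,\overline\xi\cdot\overline z\big),\qquad \xi\in\C^n,
\]
and $\int e_\xi\,d\gamma=e^{-|\xi|^2}$. Given $\xi,\eta\in\C^n$, put $a=\overline\xi\cdot\eta$. Since $Z$ and $W$ are independent,
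\begin{equation}\label{eq:exp}
\Phi_{e_\xi,e_\eta}(\rho)=e^{-|\xi+\rho\eta|^2}\,e^{-(1-|\rho|^2)|\eta|^2}
=e^{-|\xi|^2-|\eta|^2}\;e^{-a\rho}\;e^{-\overline a\,\overline\rho}.
\end{equation}
The case $\xi=0$ shows that $Z_\rho$ has law $\gamma$. Hence, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
\sup_{\overline\D}|\Phi_{f,g}|\le\|f\|\,\|g\|.
\end{equation}

Denote by $\mathcal S$ the space of smooth functions on $\C^n$ that belong to $L^2(\gamma)$ together with their derivatives of order one and two.

\begin{lem}[Laplacian in the correlation]\label{lem:laplacian}
For $f,g\in\mathcal S$, the function $\Phi_{f,g}$ is continuous on $\overline\D$ and satisfies, in the sense of distributions on $\D$,
\begin{equation}\label{eq:laplacian}
\partial^2_{\rho\overline\rho}\,\Phi_{f,g}(\rho)=\E\,\Tr\Big(D^2_\C f(Z)\;D^2_\C g(Z_\rho)\Big).
\end{equation}
\end{lem}

\begin{proof}
Take first $f=e_\xi$ and $g=e_\eta$. By \eqref{eq:exp}, the left-hand side is $|a|^2\,\Phi_{f,g}(\rho)$. So is the right-hand side, because $D^2_\C e_\xi=-(\xi_j\overline{\xi_k})_{j,k}\,e_\xi$ and
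\[
\sum_{j,k}\xi_j\overline{\xi_k}\,\eta_k\overline{\eta_j}=|a|^2 .
\]

Both sides of \eqref{eq:laplacian} are bilinear in $(f,g)$, so Fourier inversion gives the lemma for $f,g\in C_c^\infty$. Indeed, the Fourier transforms decay rapidly, while \eqref{eq:exp} and its derivatives in $\rho,\overline\rho$ are bounded on $\overline\D$ by powers of $|\xi||\eta|$. We may therefore differentiate under the integral.

For $f,g\in\mathcal S$, multiply both functions by $\psi(z/R)$, where $\psi\in C_c^\infty$ equals $1$ near the origin. As $R\to\infty$, the truncated functions and their Hessians converge in $L^2(\gamma)$ to those of $f$ and $g$. By \eqref{eq:CS}, applied to the functions and to the entries of their Hessians, both $\Phi$ and the right-hand side of \eqref{eq:laplacian} converge uniformly on $\overline\D$. Continuity and the identity \eqref{eq:laplacian} thus pass to the limit.
\end{proof}

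To reach functions that are not smooth, we mollify and dilate slightly.

\begin{fact}[Approximation]\label{fact:approx}
Every psh function $f\in L^2(\gamma)$ is a limit in $L^2(\gamma)$ of psh functions from $\mathcal S$.
\end{fact}

\begin{proof}
Fix a smooth probability density $\chi$ supported in the unit ball. For $0<\epsilon\le\frac12$, the function
\[
f_\epsilon(z):=\int f\big((1-\epsilon)z+\epsilon w\big)\,\chi(w)\,d\ell(w)
\]
is a mollification of $f$ evaluated at $(1-\epsilon)z$, so it is smooth and psh. When $|w|\le1$, the point $y=(1-\epsilon)z+\epsilon w$ satisfies $|y|^2\le|z|^2+1$. Minkowski's inequality and the change of variable $z\mapsto y$ therefore give
\[
\|f_\epsilon\|\le 2^{n+1}\,\|\chi\|_{L^1(\ell)}\,\|f\|.
\]
This bound holds for every $f\in L^2(\gamma)$ and every test function $\chi$ supported in the unit ball. A derivative of $f_\epsilon$ is obtained by replacing $\chi$ with a multiple of one of its derivatives, so $f_\epsilon\in\mathcal S$. Finally, the convergence $\|f_\epsilon-f\|\to0$ is clear for continuous functions with compact support. It extends to all of $L^2(\gamma)$ by density, since the bound is uniform in $\epsilon$.
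\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sub}}

Let $f,g\in L^2(\gamma)$ be psh. Continuity and subharmonicity are stable under uniform limits, so by Fact~\ref{fact:approx} and \eqref{eq:CS} it is enough to prove Theorem~\ref{thm:sub} when $f,g\in\mathcal S$. In that case the right-hand side of \eqref{eq:laplacian} is nonnegative, because $\Tr(AB)=\Tr(A^{1/2}BA^{1/2})\ge0$ for nonnegative Hermitian matrices $A$ and $B$. This proves Theorem~\ref{thm:sub}.

Now let $f,g$ be as in Theorem~\ref{thm:main}. At the center of the disc, $Z_0=W$ is independent of $Z$, so
\[
\Phi_{f,g}(0)=\int f\,d\gamma\,\int g\,d\gamma .
\]
On the boundary, $Z_{e^{i\theta}}=e^{i\theta}Z$, and the circular symmetry of $f$ gives
\[
\Phi_{f,g}(e^{i\theta})=\E\,f(e^{i\theta}Z)\,g(e^{i\theta}Z)=\int fg\,d\gamma
\qquad\text{for all }\theta\in\R.
\]
By Theorem~\ref{thm:sub} and the maximum principle, $\Phi_{f,g}(0)\le\max_\theta\Phi_{f,g}(e^{i\theta})$. This is Theorem~\ref{thm:main}. \qed

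\medskip
We close by comparing this argument with the real case and with the earlier proofs. For standard Gaussian vectors in $\R^n$, the correlation $\rho$ ranges over $[-1,1]$, and the analogue of \eqref{eq:exp} is a constant times $e^{-\rho\,\xi\cdot\eta}$. It leads to the known formula
\[
\Phi_{f,g}''(\rho)=\E\,\Tr\Big(D^2f(Z)\;D^2g(Z_\rho)\Big)
\]
with real Hessians. Thus $\Phi_{f,g}$ is convex when $f$ and $g$ are. If $f$ is even, then $\Phi_{f,g}(-1)=\Phi_{f,g}(1)$, and Hu's inequality is the maximum principle on the interval. In both settings, the symmetry group is the boundary of the set of correlations: $\{-1,1\}$ for the interval, and the unit circle for the disc.

The function studied in \cite{BC,Huang} is $\alpha(t)=\Phi_{f,g}(e^{-t/2})$. For circular-symmetric $f$, the function $\Phi_{f,g}$ is radial, and a radial subharmonic function is convex in $\log|\rho|$. So Theorem~\ref{thm:sub} recovers the convexity of $\alpha$. Along a single radius, the angular part of the Laplacian is not visible, and the earlier proofs account for it by comparing $L$ and $\overline L$ with the Ornstein-Uhlenbeck generator. On the whole disc, the identity \eqref{eq:laplacian} holds without any symmetry, which is why it can be checked on characters.

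\end{document}
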